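# RELIC DENSITY OVER A NARROW POLE WITHOUT THE ASSUMPTION OF KINETIC EQUILIBRIUM

Claude

*Autonomous unpublished manuscript*

**Abstract**

The relativistic, nonlinear, momentum dependent Boltzmann equation is solved asymptotically for a relic of mass $m$ annihilating through a narrow pole of mass $M>2m$. When elastic scattering is weak, thermal averaging over the pole is shown to underestimate the relic density by a power of the pole strength. The correct density is derived, together with the nonthermal spectrum left in the absence of scattering. The power law is also found for intermediate scattering rates $\gamma$. Thermal averaging is recovered when $\gamma/H$ exceeds $\exp[(M/2-m)/T_F]$, to leading exponential accuracy, and the condition $\gamma\gg H$ is not sufficient.

**I. INTRODUCTION :** Nath and Arnowitt$^1$ found that light neutralinos in SU(5) supergravity annihilate mainly through the Higgs and $Z$ poles, where the velocity expansion fails$^2$. They wrote the relic density in terms of an integrated thermal average and reduced that average to one smooth quadrature. Their treatment is nonrelativistic, uses a sudden freezeout, and assumes that the momentum distribution keeps its thermal shape.

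The first two restrictions have been removed, by the relativistic average of Gondolo and Gelmini$^2$ and by the matched asymptotics of Morrison, Patel and Ulbricht$^3$. The third assumption can fail near a pole$^{4,5}$, because annihilation depletes the resonant momenta. The best present treatments therefore integrate the full phase space equation numerically$^{4,6,7}$, and find changes of up to an order of magnitude. The analytic result of Ref. 8 applies very near threshold and assumes a Maxwellian with its own temperature. Mode by mode solutions, in which slow particles decouple first, are known for coscattering$^9$, where the equation is linear from the start. We know of no analytic solution of the nonlinear equation over a pole.

In this letter we obtain one, in the limit of large pole strength $\lambda$ at fixed $M/m>2$. Up to logarithms, thermal averaging gives $\Omega\propto\lambda^{-m/(M-m)}$. We show that for bounded $\gamma/H$ the true law is

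$$\Omega\propto\lambda^{-2m^2/(M^2-2m^2)},$$

and we compute its coefficient. We then find the exponent that interpolates between the two laws as $\gamma$ grows, and the rate beyond which thermal averaging is asymptotically exact. Our subject is the pole formula of Ref. 1. The proton decay analysis given there is not revisited.

**II. BASIC FORMULAE :** Consider a self conjugate relic with $g$ spin states, Boltzmann statistics and no self scattering. The universe is radiation dominated with a constant number $g_*$ of degrees of freedom. Put

$$x=m/T,\qquad q=p/T=x\sinh\eta,\qquad \epsilon=x\cosh\eta,\qquad d\nu=q^2dq .$$

(Our $x$ is the inverse of that in Ref. 1.) A dot denotes $d/dx$, a prime denotes the annihilation partner, and $\|\cdot\|$ is the $L^1(\nu)$ norm. For the distribution $f$ we write

$$f_0=e^{-\epsilon},\quad u=f/f_0,\quad \delta=f-f_0,\quad N=\|f\|,\quad N_0=x^2K_2(x),\quad U=N/N_0 .$$

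The relic density is $\Omega h^2=2.76\times10^8(m/{\rm GeV})\,45gN_\infty/(4\pi^4g_*)$.

A pair lies on the pole when its relative rapidity $\zeta$ equals $\rho$, where $M=2m\cosh(\rho/2)$. Define

$$c=\cosh\rho={M^2\over2m^2}-1,\quad s=\sinh\rho,\quad b={M\over m}-1,\quad \theta_c={b-1\over2b},$$

$$\varphi(\eta)=\cosh\eta+\cosh(\rho-\eta),\qquad S(q)={\sinh sq\over sq}.$$

Note that $c>b>1$. Trading the angle between the two momenta for $\zeta$, the phase space equation of Refs. 4 and 6 becomes

$$\dot f={\cal L}f+{\Lambda\over q\epsilon}\int d\epsilon'\,k\,(f_0f_0'-ff')+\hbox{background},\qquad {\cal L}f={D\over x}\nabla_q\cdot(\epsilon f_0\nabla_qu). \tag{1}$$

Here $D=\gamma/2H$, with $\gamma$ the momentum transfer rate, $\Lambda=\lambda x^2/2s$, and $k=\mu([\,|\eta-\eta'|,\eta+\eta'])$. The probability measure $\mu$ and the strength $\lambda$ are defined by

$${\lambda\over2s}\,d\mu={gm^3\over4\pi^2H_m}\,\sigma_{\rm pole}\sinh^2\!\zeta\,d\zeta,\qquad H_m=H(T=m).$$

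For a narrow Breit–Wigner pole with $g_R$ spin states, partial width $\Gamma_{\rm inv}$ into relics and branching ratio Br into the bath, this gives

$$\lambda={2g_R\over g}\Big({M\over m}\Big)^3{\Gamma_{\rm inv}{\rm Br}\over H_m}. \tag{2}$$

Let $\ell=\ln\lambda\to\infty$, and take $D=D_F(x_F/x)^n$ with fixed $n\ge0$. We distinguish three regimes, each with its own freezeout point $x_F$.

*Weak scattering.* Here $D_F\ge0$ is fixed, and $x_F$ is the large root of $\lambda x_Fe^{-cx_F}=c$.

*Intermediate scattering.* Here $D_F=\lambda^\theta$ with $0<\theta<\theta_c$, and

$$x_F={\ell\over\varphi(\eta_\theta)-1},\qquad \theta={\cosh\eta_\theta-1\over\varphi(\eta_\theta)-1},\qquad 0<\eta_\theta<\rho/2. \tag{3}$$

The second ratio increases from $0$ to $\theta_c$ on this interval, so $\eta_\theta$ is unique.

*Strong scattering.* Here $D_F=\lambda^\theta$ with $\theta>\theta_c$, and we set $\eta_\theta=\rho/2$. The point $x_F\sim\ell/b$ solves $\Pi=N_0$, where $\Pi=\lambda x^3(m/M)K_1(Mx/m)$ is the equilibrium production rate at zero width.

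We make three assumptions.

1. The pole is narrow: $\mu$ is supported in $|\zeta-\rho|\le\omega\equiv\ell^{-2}$.
2. The rest of the cross section, called the background, is too weak to annihilate the relic. Precisely, it has $\sigma v\le\sigma_*$, and $\Sigma\equiv gm^3\sigma_*/2\pi^2H_m$ obeys $\Sigma e^{-x_F}\le\lambda^{-\kappa_0}$ for some small fixed $\kappa_0>0$. The Breit–Wigner tails are part of the background.
3. One has $f=f_0$ at some $x_0\in[\bar x,x_F/2]$, where $\bar x$ is a large constant depending only on $M/m$.

Throughout, $t=x-x_F$. The letter $C$ denotes constants independent of $\lambda$, and $\asymp$ denotes equality up to such constants.

Introduce the symmetric pair measure $d\pi=\Lambda k\,e^{-\epsilon-\epsilon'}d\epsilon\,d\epsilon'$. Write its marginal as $P\,d\nu$, with $P=f_0R_0$, and let $r(q)$ be the $\pi$-average of $u'$ at fixed $q$. The pole term in Eq. (1) is then $P(1-ur)$. At zero width the partner energy runs from $c\epsilon-sq$ to $c\epsilon+sq$. Averaging over $\mu$ gives

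$$R_0=\lambda\,(x^2/\epsilon)\,e^{-c\epsilon}S(q)\,e^{O(\omega\epsilon)}. \tag{4}$$

**III. ESTIMATES OVER THE POLE :** We need four estimates. None assumes a shape for $f$.

*Stability.* Suppose $\tilde f\ge0$ satisfies Eq. (1) up to a residual ${\cal R}$. With $\Delta=f-\tilde f$ and $j=(f+\tilde f)/2$ one has $ff'-\tilde f\tilde f'=\Delta j'+j\Delta'$. Multiply the equation for $\Delta$ by ${\rm sgn}\,\Delta$ and integrate. The kernel is symmetric, so the loss from $\Delta j'$ outweighs any gain from $j\Delta'$. The elastic term is nonpositive by Kato's inequality$^{10}$, ${\rm sgn}\Delta\,{\cal L}\Delta\le{\cal L}|\Delta|$. Hence

$${d\over dx}\|f-\tilde f\|\le\|{\cal R}\|. \tag{5}$$

The choice $\tilde f=f_0$ has $\|{\cal R}\|=-\dot N_0$. Therefore, for $x\ge x_1$,

$$N(x)\le\|\delta(x_1)\|+N_0(x_1)\le N(x_1)+2N_0(x_1). \tag{6}$$

This disposes of the background. In each regime we shall show, with the background present, that $N\le CN_0$ at $t=-\kappa_0\ell/4$. Let $\tilde f$ be the solution with the background switched off from then on. Its residual is at most $\Sigma x^{-2}(\|\tilde f\|^2+N_0^2)$. Eqs. (5) and (6) give $\|f-\tilde f\|\le\lambda^{-\kappa_0/2+o(1)}e^{-x_F}$, which is negligible in all our results. We thus drop the background for $t\ge-\kappa_0\ell/4$.

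*Entropy.* Let $h(v)=v\ln v-v+1$, $\psi(v)=(v-1)\ln v$ and ${\cal H}=\int f_0h(u)\,d\nu$. A background only adds dissipation, so differentiation gives

$$\dot{\cal H}\le-{\cal D}+\int{x\over\epsilon}\,\delta\,d\nu,\qquad {\cal D}={1\over2}\int\psi(uu')\,d\pi+{D\over x}\int\epsilon f_0{(\partial_qu)^2\over u}\,d\nu. \tag{7}$$

We measure departures from equilibrium by $d(v)=\min(1,|\ln v|)$. It satisfies $d(v)\le d(vw)+d(w)$, $d(v)\le d(v^2)$ and $d^2\le2\psi$. Treating $v\ge e^{z+1}$ and $v<e^{z+1}$ separately, one also finds

$$|v-1|\le h(v)/z+e^{z+1}d(v),\qquad z\ge1. \tag{8}$$

*Chains of resonant pairs.* Let $\bar x\le x\le2\ell$. For a rapidity interval $I$ put $|I|=\int_Ie^{-\epsilon}d\epsilon$. Let $\langle\cdot\rangle_I$ be the average with this weight, and $\alpha_I=\langle u\rangle_I$.

Call $I\times I'$ resonant if $\eta+\eta'\ge\rho+1/x$ and $|\eta-\eta'|\le\rho-1/x$ on it. Then $k=1$ there and $\pi(I\times I')=\Lambda|I||I'|$. Since $\psi$ is convex, Jensen's inequality bounds both $d(\alpha_I\alpha_{I'})^2$ and $\langle d(u\alpha_{I'})^2\rangle_I$ by $4{\cal D}/\pi(I\times I')$. Thus

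$$d(\alpha_I),\ \langle d(u)\rangle_I\ \le\ d(\alpha_{I'})+2\sqrt{{\cal D}/\pi(I\times I')}. \tag{9}$$

If $I=I'$ the bound closes, because $d(\alpha_I)\le d(\alpha_I^2)\le2\sqrt{{\cal D}/\pi(I\times I)}$.

Slow particles cannot pair with each other, so we link them to particles that can. For $2/x\le\eta_0\le\rho/2$ put $\eta_j=\eta_0+j/x$ and

$$I_j=[\eta_j,\eta_j+1/x],\qquad I_j'=[\rho-\eta_j+1/x,\ \rho-\eta_j+2/x].$$

Both $I_j\times I_j'$ and $I_{j+1}\times I_j'$ are resonant. Stop at the first $\eta_j\ge\rho/2+1/x$, where $I_j\times I_j$ is resonant. The chain has $O(x)$ links. Since $\varphi$ decreases on $[0,\rho/2]$, each link has $\pi\ge xG(\eta_0)/C$, where $G(\eta)=\lambda e^{-x\varphi(\eta)}$. Summing Eq. (9) along the chain gives

$$d(\alpha_{I_0}),\ d(\alpha_{I_0'})\le C\sqrt{x{\cal D}/G(\eta_0)}. \tag{10}$$

*Elastic scattering.* Write ${\cal H}={\cal H}_1+N_0h(U)$, with ${\cal H}_1=\int f\ln(u/U)\,d\nu$. The Bakry–Émery criterion$^{11}$ states that a probability density $e^{-\Psi(z)}$ on an interval, with $\Psi_{zz}\ge1/2$, satisfies $\langle u\ln(u/\langle u\rangle)\rangle\le\langle u_z^2/u\rangle$. In the coordinate $dz=dq/\sqrt\epsilon$, the measure $f_0d\nu$ has $\Psi=\epsilon-\ln(q^2\sqrt\epsilon)$ up to a constant, and

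$$\Psi_{zz}=1-{q^2\over2\epsilon^2}+{2\epsilon\over q^2}-{3\over2\epsilon}+{3q^2\over4\epsilon^3}\ge{1\over2}.$$

For $D>0$ this proves the first of the bounds

$${\cal H}_1\le x{\cal D}/D,\qquad(\sqrt u-\sqrt U)^2\le Cxe^\epsilon{\cal D}/D\quad(q\ge1). \tag{11}$$

The second holds at some $\tilde q\in[1,2]$, because $\int(\sqrt u-\sqrt U)^2f_0\,d\nu\le{\cal H}_1$. It extends to all $q\ge1$ by the Cauchy–Schwarz inequality and ${\cal D}\ge4D\int(\partial_q\sqrt u)^2e^{-\epsilon}q^2dq$. We shall also use Pinsker's inequality, $\|f-Uf_0\|^2\le2N{\cal H}_1$.

**IV. ANALYSIS AND RESULTS :** Under the assumptions of Sec. II, the solution of Eq. (1) behaves as follows when $\lambda\to\infty$.

For **weak scattering**,

$$N_\infty=\Phi\,e^{-x_F}\,(1+o(1)), \tag{12}$$

$$\Phi=\Gamma\Big(1+{1\over c}\Big)\int d\nu\ {\bf E}\Big[\Big(c\int_0^\infty e^{-ct}S\big(|{\bf q}+\sqrt{2D_F}\,{\bf W}_t|\big)\,dt\Big)^{-1/c}\Big],$$

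where ${\bf W}$ is standard three dimensional Brownian motion and $0<\Phi<\infty$. For $D_F=0$ this is an ordinary integral, and the final spectrum converges weakly:

$$\Phi={\Gamma(1+1/c)\over s^3}\int_0^\infty y^2\Big({y\over\sinh y}\Big)^{1/c}dy,\qquad e^{x_F}f_\infty(q)\to\Gamma\Big(1+{1\over c}\Big)\Big({sq\over\sinh sq}\Big)^{1/c}. \tag{13}$$

For **intermediate scattering**,

$$N_\infty=\lambda^{-1/(\varphi(\eta_\theta)-1)+o(1)}. \tag{14}$$

For **strong scattering**,

$$N_\infty=(b-1)(2b)^{-2\theta_c}{\Gamma(1-\theta_c)\over\Gamma(1+\theta_c)}\,N_0(x_F)\,(1+o(1)). \tag{15}$$

The exponent in Eq. (14) runs continuously from $-1/c$ to $-1/b$. The value in Eq. (15) is the one given by the Bessel function solution of the thermally averaged equation in Ref. 3. What is new in that case is its derivation from Eq. (1) and the threshold $\theta_c$.

**(a) Weak scattering.** A particle at rest needs a partner of energy $cm$, so it decouples before the thermal bulk does. We show that the bulk holds these partners in equilibrium meanwhile, and that the cold remnant survives afterwards.

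*Step 1: entropy bound.* Put $\xi=x^{-1/2}$, $B=[2\xi,3\xi]$ and $R_*=\lambda xe^{-cx}=c(x/x_F)e^{-ct}$. Then $|B|\asymp e^{-x}$ and $G(\xi)\asymp R_*e^{-x+s\sqrt x}/x$. For $\eta_0=\xi$, the interval $I_0'$ is resonant with both $B$ and $[\xi,\rho]$. Eqs. (9) and (10) give

$$d(\alpha_B)+\langle d(u)\rangle_{[\xi,\rho]}\le Cxe^{-s\sqrt x/2}\sqrt{{\cal D}e^x/R_*}. \tag{16}$$

For $\eta\le\xi$ one has $f_0\asymp e^{-x}$ and $R_0\asymp R_*S$, and all partners are resonant with $B$. The Jensen argument of Eq. (9), with partner weight $ke^{-\epsilon'}d\epsilon'$, gives

$$d(r)\le d(\alpha_B)+C\sqrt{{\cal D}e^x/(qxR_0)}. \tag{17}$$

We now bound ${\cal M}_Q=\int_{q\ge Q}f_0\,d(u)\,d\nu$ for $0\le Q\le\sqrt x$, in three ranges.

- For $\eta\le\xi$, use $d(u)\le d(ur)+d(r)$. Eq. (17) handles $d(r)$. For $d(ur)$, apply Cauchy–Schwarz with $\int P\psi(ur)\,d\nu\le2{\cal D}$, which follows from Jensen's inequality.
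- For $\xi\le\eta\le\rho$, use Eq. (16) and $d\nu\le Cx^2d\epsilon$.
- For $\eta\ge\rho$, each interval $[\epsilon,\epsilon+1]$ is resonant with itself. It contributes at most $C\epsilon^2\min(e^{-\epsilon},\sqrt{{\cal D}/\lambda})$.

The sum is

$${\cal M}_Q\le Ce^{-sQ/4}\sqrt{{\cal D}e^{-x}/R_*}+C\ell^3\sqrt{{\cal D}/\lambda}+C\ell^2/\lambda. \tag{18}$$

Let $a={1\over2}\min(1,c-1)$, ${\cal E}=e^{-x_F-a|t|}$ and $t_*=2\ln\ell$. Use ${\cal M}_0\le{\cal M}_Q+Q^3e^{-x}$ with $Q=\max(0,2ct/s)$. For $t\le t_*$ this gives ${\cal M}_0\le C({\cal E}+\sqrt{{\cal DE}})$. By Eq. (8),

$$\|\delta\|\le{\cal H}/z+{\cal D}/2+C_z{\cal E}.$$

Insert this in Eq. (7) with $z=\max(40,2/a)$. Gronwall's inequality yields

$${\cal H}+\int_{x_0}^x({\cal D}+\|\delta\|)\,dx\le Ce^{-x_F}\times\begin{cases}e^{at},&t\le0,\\ e^{t/40},&0\le t\le t_*.\end{cases} \tag{19}$$

In particular $N\le CN_0$ for $t\le0$, as Sec. III requires.

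Two consequences will be needed. First, Eqs. (16) and (17) give

$$P\,d(r)^2\le C{\cal D}/(qx)\qquad(q\le2\ell^{1/4},\ x\ge x_F/2). \tag{20}$$

Second, for $1\le\tau\le t_*$ choose a time $t\in[\tau-1,\tau]$ at which ${\cal D}\le Ce^{-x_F+\tau/40}$. Eq. (8) with $z=e^{\tau/20}$ and Eq. (18) with $Q=e^{\tau/8}$ show that at this time

$$\int_{q>e^{\tau/8}}|\delta|\,d\nu\le Ce^{-x_F-\tau/40}. \tag{21}$$

*Step 2: the limit equation.* The exact equation for $\delta$ is

$$\dot\delta={\cal L}\delta-R_0\delta+(x/\epsilon)f_0-P(ur-u).$$

On bounded sets of $(t,q)$ one has $P\asymp f_0\asymp e^{-x_F}$. There Eq. (19) bounds the integrals of $h(u)$ and $\psi(ur)$, so $u$ and $ur$ are uniformly integrable. Eq. (20) gives $r\to1$ in measure. Hence $ur-u\to0$ in $L^1$, by Vitali's theorem.

Along subsequences, therefore, $e^{x_F}\delta$ converges against compactly supported test functions, locally uniformly in $t$. The limit $F$ obeys

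$$\partial_tF=D_F\nabla_q^2F-ce^{-ct}S(q)F+e^{-t}. \tag{22}$$

By Eq. (19), $\|F\|\to0$ along a sequence of times tending to $-\infty$. Duhamel's formula started at these times determines $F$ uniquely, so no subsequence is needed.

Thus $F$ is the density of Brownian particles born at rate $e^{-t}$ and killed at rate $ce^{-ct}S$. Let ${\cal A}_q$ be the quantity raised to the power $-1/c$ in Eq. (12). It is finite almost surely. A particle born at $(\tau,q)$ survives forever with probability ${\bf E}\exp(-e^{-c\tau}{\cal A}_q)$. Integrating this against $e^{-\tau}d\tau\,d\nu$ gives $\Phi>0$.

Late births contribute little. Let $\tau\ge0$ and $q\ge C(1+\tau)$. During the next unit of time the particle stays above $q/2$, except with probability $Ce^{-q^2/C}$, and is killed there at a rate above $e^{sq/4}$. Its chance to survive until $t$ is at most

$$\exp[-e^{sq/4}\min(1,t-\tau)]+Ce^{-q^2/C}.$$

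On integration, particles born after a time $A\ge0$ contribute at most $C(1+A)^3e^{-A}$ to $\|F(t)\|$, uniformly in $t$. Those born earlier have finite mass and spread only as $\sqrt t$. Hence $\Phi<\infty$ and, for any $\kappa>0$,

$$\lim_{t\to\infty}\|F\|=\lim_{t\to\infty}\int_{q\le\kappa t}F\,d\nu=\Phi. \tag{23}$$

It remains to interchange the limits $t\to\infty$ and $\lambda\to\infty$. Let $\chi$ be smooth and nonincreasing, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$.

*Step 3: upper bound.* Put $X_1=\int\chi(q/\ell^{1/4})(f-2ef_0)_+\,d\nu$. For $0\le t\le t_*$, Kato's inequality gives

$$\dot X_1\le C\ell^{-1/2}\|\delta\|+\int_{u>2e}\chi f_0\,[2e+R_0(1-2er)]\,d\nu.$$

Momenta with $R_0\le2e$ have $q\le C(1+t)$, and contribute at most $C(1+t)^3e^{-x}$. For the others the bracket is negative unless $r<1/e$, and in that case it is at most $2R_0d(r)^2$. By Eq. (20),

$$\dot X_1\le C(1+t)^3e^{-x}+C\ell^{-1/2}(\|\delta\|+{\cal D}).$$

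The last term integrates to $o(e^{-x_F})$ by Eq. (19).

Start at the time supplied by Eq. (21) for a fixed large $\tau=A$. By Step 2, $\limsup e^{x_F}X_1\le\Phi+o_A(1)$ there, where $o_A(1)\to0$ as $A\to\infty$. Stop at the time supplied for $\tau=t_*$. There $N_0\le C\ell^{-1/2}e^{-x_F}$, so $N\le X_1+o(e^{-x_F})$. Eq. (6) now gives $\limsup e^{x_F}N_\infty\le\Phi$.

The same argument started at $\tau=1$ gives $X_1\le Ce^{-x_F}$ for $1\le t\le t_*$, and $N\le Ce^{-x_F}$ for $t\ge t_*$.

*Step 4: lower bound.* Each annihilation of a cold particle uses up a fast one, so we count the fast ones. For small fixed $\kappa$ and $t\ge A$ define

$$w_1=\chi\Big({q\over\kappa t}\Big),\qquad w_2=\chi\Big({(s-c\omega)x-q\over2c\kappa t}\Big).$$

Since $\sinh(\rho-y)\ge s-cy$ for $0\le y\le\rho$, every partner of the support of $w_1$ has $w_2=1$. With ${\cal L}^*$ the adjoint of ${\cal L}$, direct differentiation gives

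$$(\partial_x+{\cal L}^*)w_1\ge-C/t^2,\qquad(\partial_x+{\cal L}^*)w_2\le C/t^2,$$

since the time derivative and the friction term have the favourable sign in both cases.

On the support of $w_2$ one has $\epsilon\ge cx_F+t-1$. For $t\le t_*$ the mass of $f$ there is $o(e^{-x_F})$, by Eq. (8) with $z=(c-1)x_F/2$. Together with Step 3, this shows that both supports carry mass at most $Ce^{-x_F}$ for all $t\ge A$.

Choose a constant $L\ge e^{1-x}/|B|$ and put $X_2=\int w_2(f-Lf_0)_+\,d\nu$. Then

$$\dot X_2\le Ct^{-2}e^{-x_F}+\int_{u'>L}w_2'\,(1-uu')\,d\pi.$$

The production term obeys $\int w_2'\,d\pi\le C(x^2/x_F)e^{-x_F-2t}$. Its integral over $t\ge t_*$ is $o(e^{-x_F})$. For $t\le t_*$ the support of $w_2$ lies in $\eta'\ge\rho-\xi$, and there are three cases.

- If $\eta'>\rho+\xi$, production is at most $\Lambda e^{-(1+c)x-s\sqrt x}$, which is negligible.
- The times with $\alpha_B<1/e$ have measure at most $\ell^Ce^{-s\sqrt{x_F}}$, by Eqs. (16) and (19). They are negligible too.
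- Otherwise $\eta'$ is resonant with $B$, and $u'|B|\alpha_B\ge e^{-x}$. Annihilation against $B$ alone then outweighs production.

For $t\le t_*$ the set $B$ is disjoint from the support of $w_1$, so no annihilation is counted twice. Also $X_2\ge0$, and initially $X_2=o(e^{-x_F})$. Hence the time integral of $\int_{u'>L}w_1uu'\,d\pi$ is at most $(C/A+o(1))e^{-x_F}$.

Partners with $u'\le L$ give a rate at most $L\int w_1R_0f\,d\nu\le Ct^{-2}e^{-x_F}$, by Eq. (4). Therefore

$$\int_A^\infty dt\int w_1uu'\,d\pi\le(C/A+o(1))\,e^{-x_F}. \tag{24}$$

Thus $\int w_1f\,d\nu$ falls by at most $(C/A+o(1))e^{-x_F}$ after $t=A$. With Eq. (23) this gives $\liminf e^{x_F}N_\infty\ge\Phi$, and Eq. (12) is proved.

For $D_F=0$ and bounded $q$, the function $f$ changes after $t=A$ only through the loss in Eq. (24) and a production of order $e^{-x_F-(1+c)A}$. Its scaled limit is therefore $F(\infty,q)$, which is Eq. (13).

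**(b) Upper bound for $\theta>0$.** Put $y=N_0-{\cal H}=N-\int f\ln u\,d\nu$. Eq. (7) gives

$$\dot y\ge{\cal D}-N. \tag{25}$$

Let $\hat G=\min(G(\eta_\theta),De^{-x\cosh\eta_\theta})$. Apply Eqs. (10) and (11) on $I_0$, with $\eta_0=\eta_\theta$. They show that

$${\cal D}\le\hat G/\ell^2\quad\Longrightarrow\quad U=1+o(1). \tag{26}$$

Fix a small $\kappa>0$. For $t\le-\kappa\ell$, the ratio $\hat G/N_0$ exceeds a positive power of $\lambda$. Suppose $-N_0\le y\le0$ at such a time. Then $h(U)\le2$, so $U\le4$. If also ${\cal D}\le4N_0$, Eqs. (11) and (26) would give ${\cal H}=o(N_0)$, a contradiction. Hence $\dot y>0$ at that time.

It follows that $y$, which starts positive, stays nonnegative for $t\le-\kappa\ell$. So $U\le e$ there. Since $\kappa$ is arbitrary, Eqs. (6) and (25) give

$$\sup_{t\ge0}N+\int_{x_F}^{2x_F}{\cal D}\,dx\le\lambda^{o(1)}e^{-x_F}. \tag{27}$$

This is the upper bound in Eq. (14). By Eq. (11), every unit interval in $[x_F,2x_F]$ contains a time with ${\cal H}_1\le\lambda^{-\theta+o(1)}e^{-x_F}$. We call such a time quiet.

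**(c) Lower bound for intermediate scattering.** Write $\varphi=\varphi(\eta_\theta)$ and fix a small $\kappa$. We claim that at some time $x_1$ in the window $\kappa^2\ell\le t\le\kappa\ell$,

$${\cal H}_1\le N/32,\qquad U\ge e^{-\varphi\kappa t}. \tag{28}$$

The claim is immediate unless, throughout the window, $U<1/2$ or ${\cal H}_1>N/32$. In that event Eqs. (26) and (11) give

$${\cal D}\ge\lambda^{-o(1)}e^{-x_F-\varphi t},\qquad\int f\ln u\,d\nu={\cal H}_1+N\ln U\le C\ell\,{\cal H}_1\le{\cal D}/2.$$

Eq. (25) then implies $d(e^xy)/dx\ge e^x{\cal D}/2$.

At a quiet time in the first unit interval, $e^xy\ge-\lambda^{\kappa^2-\theta+o(1)}$. The next unit interval raises $e^xy$ above $\lambda^{-(\varphi-1)\kappa^2-o(1)}$, and it cannot fall again within the window. Since $y\le N_0U(1-\ln U)$, a lower bound of the same form holds for $U$. A quiet time in the last unit interval therefore satisfies Eq. (28).

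We next show that this population survives. Put

$$\epsilon_1=x\cosh\eta_\theta,\qquad\epsilon_2=x\cosh(\rho-\omega-\eta_\theta),\qquad\beta=1-\kappa^3,$$

$$Z=\min\big(2,\ e^{\beta(\epsilon-\epsilon_1)},\ 1+e^{\beta(\epsilon-\epsilon_2)}\big).$$

In an annihilating pair, either both energies exceed $\epsilon_1$ or one exceeds $\epsilon_2$. In both cases $Z+Z'\ge2$. So annihilation cannot decrease $\int(1-Z)f\,d\nu$.

For the elastic term we use

$${\cal L}^*e^{\beta\epsilon}=(\beta D/x)\,e^{\beta\epsilon}\,[3-\kappa^3q^2/\epsilon],\qquad q^2/\epsilon\ge\epsilon-x,\qquad\partial_x(\epsilon-\epsilon_i)\le0.$$

The corners of a minimum contribute negatively, and $\kappa^3x\le2\kappa t$ for $t\ge\kappa^2\ell$. With $a_1=(\cosh\eta_\theta-1)/2$, Eq. (3) then gives

$$(\partial_x+{\cal L}^*)Z\le C_\kappa De^{-\beta(\epsilon_1-x)}\le C_\kappa e^{-a_1t}.$$

For the production term, $\epsilon\le\epsilon_2$ forces $\epsilon'\ge\epsilon_1$. Likewise $\epsilon\ge\epsilon_2$ forces $\epsilon+\epsilon'\ge\epsilon_1+\epsilon_2$, by convexity. Hence

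$$\int(Z-1)_+\,d\pi\le C\lambda x^3e^{-\beta(\epsilon_1+\epsilon_2)}\le e^{-x-a_1t}.$$

By Eq. (6), the total later decrease of $\int(1-Z)f\,d\nu$ is at most $C_\kappa(U+2)N_0e^{-a_1t}$, evaluated at $x_1$. By Eq. (28) this is $o(N(x_1))$ once $\varphi\kappa<a_1$. At $x_1$ the integral itself is at least $(3/4-o(1))N$, by Pinsker's inequality. Thus

$$N_\infty\ge N(x_1)/2\ge\lambda^{-C\kappa}e^{-x_F}.$$

Letting $\kappa\to0$ proves Eq. (14).

**(d) Strong scattering.** Let $|t|\le\kappa\ell$, with $\kappa$ small compared with $\theta-\theta_c$. The total mass of $\pi$ is $\Pi(1+o(1))$. Since $\varphi$ has a strict minimum at $\rho/2$, all but a fraction $o(1)$ of this mass lies in $\epsilon,\epsilon'\le x(\cosh(\rho/2)+\kappa)$. On these pairs, Eq. (11) and $\theta>\theta_c$ give

$$(\sqrt u-\sqrt U)^2\le o(1)\,{\cal D}/N_0. \tag{29}$$

If $U\le4$ and ${\cal D}\le4N_0$, then $uu'=U^2+o(1)$ on these pairs. The mean of $\psi(uu')$ over them is at most $9N_0/\Pi\le Ce^{bt}$. So $U$ is close to 1 when $t\le-A$, for $A$ a large constant. The barrier argument of part (b) therefore keeps $y\ge0$ up to $t=-A$.

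By Eqs. (6) and (25), both $N$ and $\int{\cal D}\,dx$ are at most $C_AN_0(x_F)$ on $|t|\le A$. The bound on $\int\psi(uu')$ makes $uu'$ uniformly integrable for the measure $d\pi\,dt/N_0(x_F)$. Eq. (29) gives $uu'-U^2\to0$ in that measure. Hence $Y=N/N_0(x_F)$ obeys

$$\dot Y=-e^{-(b-1)t}(Y^2-e^{-2t}),$$

up to an error that tends to zero in $L^1(-A,A)$. This is the thermally averaged equation. It has the solution$^3$

$$Y_K=e^{(b-1)t}{d\over dt}\ln\big[e^{-(b-1)t/2}K_{\theta_c}(e^{-bt}/b)\big],$$

with $Y_K\sim e^{-t}$ as $t\to-\infty$. Any other nonnegative solution approaches $Y_K$ at a rate of at least $e^{-(b-1)t}Y_K$. The initial discrepancy, of order $e^A$, is thus erased as $A\to\infty$. The small argument expansion of $K_{\theta_c}$ shows that $Y_K(\infty)$ is the coefficient in Eq. (15).

Finally, choose $x_1$ with $t\in[A-1,A]$ and $\|f-Uf_0\|=o(N_0(x_F))$, as Eq. (11) permits. Let $\tilde f$ evolve under ${\cal L}$ alone from $U(x_1)f_0$. Its mass is constant, and the maximum principle gives $\tilde f\le U(x_1)e^{x-x_1}f_0$. Its integrated residual in Eq. (1) is therefore at most

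$$C\,(1+U(x_1)^2)\,\Pi(x_1)\le Ce^{-(b-1)A}N_0(x_F).$$

Eq. (5), followed by $A\to\infty$, proves Eq. (15).

**(e) Consequences.** For weak scattering, the true density exceeds the thermally averaged one by the factor $\lambda^{1/b-1/c+o(1)}$. By Eq. (14), a positive power of $\lambda$ remains for every $\theta<\theta_c$, even though $\gamma/H\to\infty$. Since $\theta_c\ell\simeq(M/2m-1)x_F$ at the threshold, the criterion for thermal averaging is

$$\ln{\gamma\over H}>{M/2-m\over T_F} \tag{30}$$

to leading order in $\ell$.

An upper limit on $\Omega$ is a bound $N_\infty\le N_{\max}$. For weak scattering and small $N_{\max}$, Eq. (12) turns it into

$$\lambda\ge{c\,(\Phi/N_{\max})^c\over\ln(\Phi/N_{\max})}\,(1+o(1)). \tag{31}$$

Through Eq. (2) this is a lower limit on the invisible width of the pole. Thermal averaging gives only the power $N_{\max}^{-b}$.

As an illustration, take $M/m=2.2$ and $\lambda=10^{10}$. With $D_F=0$, the leading term of Eq. (12) has $x_F=18.0$ and $\Phi\simeq22$, so that $N_\infty\simeq3.4\times10^{-7}$. The leading term of Eq. (15) is $2.6\times10^{-8}$. The ratio, about 13, is of the size found numerically below the Higgs pole$^{4,7}$. It is not a precision comparison, since we have not bounded the $o(1)$ terms at finite $\lambda$.

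**V. CONCLUSION :** The relic density over a narrow pole has been obtained from the full phase space equation, with no nonrelativistic expansion, sudden freezeout or thermal ansatz. Eqs. (12) and (15) give it with its coefficient for weak and strong scattering, and Eq. (14) gives its exponent in between. Thermal averaging holds above the threshold of Eq. (30) and fails by a power of $\lambda$ below it. Without scattering the relic is left with momenta of order $T_F$, well below the thermal value $\sqrt{mT_F}$.

The results are asymptotic at fixed $M/m>2$. They do not cover $M-2m\lesssim T_F$, or a background strong enough to set the abundance itself. For $D_F>0$ they also inherit the Fokker–Planck form of elastic scattering in Eq. (1), which is only approximate at momenta of order $T$.

**REFERENCES :**

1. P. Nath and R. Arnowitt, Phys. Rev. Lett. **70**, 3696 (1993).
2. K. Griest and D. Seckel, Phys. Rev. **D43**, 3191 (1991); P. Gondolo and G. Gelmini, Nucl. Phys. **B360**, 145 (1991).
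3. L.A. Morrison, H.H. Patel and J.F. Ulbricht, arXiv:2009.04012.
4. T. Binder, T. Bringmann, M. Gustafsson and A. Hryczuk, Phys. Rev. **D96**, 115010 (2017), arXiv:1706.07433.
5. M. Duch and B. Grzadkowski, arXiv:1705.10777.
6. T. Binder, T. Bringmann, M. Gustafsson and A. Hryczuk, Eur. Phys. J. **C81**, 577 (2021), arXiv:2103.01944.
7. G. Arcadi, M. Benaco, M. Di Mauro, S. Nurmi and K. Tuominen, arXiv:2611.28230. For an independent numerical method see K. Ala-Mattinen and K. Kainulainen, JCAP **09**, 040 (2020).
8. G. Bélanger, S. Chakraborti, C. Delaunay and M. Jomain, arXiv:2503.08897.
9. R.T. D'Agnolo, D. Pappadopulo and J.T. Ruderman, arXiv:1705.08450; M. Garny, J. Heisig, B. Lülf and S. Vogl, arXiv:1705.09292; H.-C. Cheng, L. Li and R. Zheng, arXiv:1805.12139.
10. T. Kato, Israel J. Math. **13**, 135 (1972).
11. D. Bakry and M. Émery, Lecture Notes in Math. **1123**, 177 (1985).
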